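\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{deft}{Definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rque}{\textbf{Remark}}[section]
\numberwithin{equation}{section}

\title{On the confinement of a bi-temperature plasma:\\ a proof with finitely many modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purpose of this paper is to give an elementary proof of Han-Kwan's stability and instability theorem for a bi-temperature model of a tokamak plasma. A conserved quantity bounds the whole perturbation by its initial size and finitely many of its Fourier coefficients. Nonlinear instability then follows as for an ordinary differential equation, without approximate solutions, spectral theory in infinite dimension, or estimates on derivatives of the densities. The same bound gives nonlinear stability in the ``bad curvature'' region down to the linear threshold, which also settles the range of temperature gradients left open in the original theorem.
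\end{abstract}

\section{Introduction}

\subsection{A model for magnetic confinement}

In a tokamak, charged particles drift across the magnetic field lines. One drift is caused by the electric field and is the same for all particles. Another is caused by the variation of the magnetic intensity and is faster for hot particles than for cold ones. To describe their interplay, Han-Kwan \cite{HK} introduced the following system for the densities $\rho=(\rho^+,\rho^-)$ of two phases with constant temperatures $T^+>T^-$:
\begin{equation}
\label{model}
\left\{
\begin{array}{l}
\partial_t\rho^\pm-T^\pm\partial_{x_2}\rho^\pm+E^\perp\cdot\nabla\rho^\pm=0,\\[2pt]
E=-\nabla V,\qquad -\Delta V=\rho^++\rho^--1,\\[2pt]
V=0\ \text{ on }x_1=0,L.
\end{array}
\right.
\end{equation}
Here $x\in\Omega=(0,L)\times\mathbb{R}/L\mathbb{Z}$ and $E^\perp=(E_2,-E_1)$.\footnote{Some displays in the arXiv version of \cite{HK} have the misprint $T^-\partial_{x_2}\rho^+$ for $T^-\partial_{x_2}\rho^-$. The total mass is normalized there; we read this as saying that $\rho^++\rho^-$ has mean value $1$, as it does for the equilibria. Our stability results do not need this condition, and our unstable solutions satisfy it.} The inner and outer sides of the tokamak, known as the ``good curvature'' and ``bad curvature'' regions, are represented by the equilibria
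\[
\mu^{good}=\Big(\frac{x_1}{L},\,1-\frac{x_1}{L}\Big),\qquad
\mu^{bad}=\Big(1-\frac{x_1}{L},\,\frac{x_1}{L}\Big).
\]

\subsection{Objectives and results}

Confinement is understood as Lyapunov stability.

\begin{deft}
An equilibrium $\mu$ is stable in $L^2$ if for each $\eta>0$ there is $\delta>0$ such that all solutions with $\|\rho(0)-\mu\|_{L^2}\le\delta$ satisfy $\sup_{t\ge0}\|\rho(t)-\mu\|_{L^2}\le\eta$. It is unstable in $L^2$ if this fails.
\end{deft}

The main theorem of \cite{HK} states that $\mu^{good}$ is stable, and that $\mu^{bad}$ is stable if the temperature gradient $(T^+-T^-)/L$ is above $1/\pi^2$ and unstable if it is below $4/(5\pi^2)$. Zhelyazov, Han-Kwan and Rademacher \cite{ZHR} later studied stability, instability and bifurcations for the model with viscosity and a general aspect ratio.

Instability is the difficult part, because the nonlinear term loses a derivative, as it does in the two-dimensional Euler equation \cite{Gre,BGS,Lin}. The proof in \cite{HK} uses a theorem of Weyl and Vidav to bound the linearized semigroup on every $H^s$, and shows that eigenfunctions are smooth. Following Grenier \cite{Gre}, it then builds an approximate solution of high order and estimates the remainder. Another known route, going back to Guo and Strauss \cite{GS}, bounds a strong norm of the perturbation by the growth of a weak one. The version closest to the present work is that of Jin, Liao and Lin \cite{JLL} for dispersive equations. They obtain the strong bound from a conserved energy, and conclude by interpolation with a semigroup estimate in $H^{-1}$, which rests on the theory of Lin and Zeng \cite{LZ}.

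Our objective is to show that for \eqref{model} the problem is a finite-dimensional one. Let $u=\rho-\mu^{bad}$. The energy found in \cite{HK}, which we derive again, is positive except on finitely many Fourier modes. If $P$ is the projection on these modes, every solution therefore satisfies
\[
\|u(t)\|_{L^2}\le C\big(\|u(0)\|_{L^2}+\|Pu(t)\|_{L^2}\big).
\]
Moreover, $P$ commutes with the linearized operator, and in the equation for $Pu$ the lost derivative falls on a fixed trigonometric function. For small gradients, instability follows from Duhamel's formula for a matrix. For large gradients, $Pu$ depends on $x_1$ only, and it is controlled by the conserved integrals $\int F(\rho^\pm)\,dx$, called Casimirs.

Bounding high modes by low ones through energy and enstrophy is an old idea in fluid mechanics \cite{Fj}. Choosing a Casimir with a prescribed first variation is Arnold's device \cite{Arn}, and additional Casimirs have been used to go beyond his stability criteria in \cite{WG,WS,Elg}. What is added here is the reduction of both halves of the theorem to the inequality above, and the sharp threshold that results.

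\begin{thm}
\label{main}
Consider system \eqref{model}.
\begin{enumerate}
\item (Nonlinear stability) The equilibrium $\mu^{good}$ is stable in $L^2$. So is $\mu^{bad}$ if
\begin{equation}
\label{large}
\frac{T^+-T^-}{L}>\frac{4}{5\pi^2},
\end{equation}
and in particular if $(T^+-T^-)/L>1/\pi^2$.

\item (Nonlinear instability) Assume that
\begin{equation}
\label{small}
\frac{T^+-T^-}{L}<\frac{4}{5\pi^2}.
\end{equation}
There are $\delta_0,\eta_0>0$ such that, for all $0<\delta<\delta_0$ and $s\ge0$, some solution with smooth non-negative initial data satisfies
\[
\|\rho(0)-\mu^{bad}\|_{H^s}\le\delta,\qquad \|E(t_\delta)\|_{L^2}\ge\eta_0,
\]
at a time $t_\delta=O(|\log\delta|)$. In particular, $\mu^{bad}$ is unstable in $L^2$.
\end{enumerate}
\end{thm}

\subsection{Organization of the paper}

Section \ref{setting} fixes the notation and recalls the Cauchy theory. In Section \ref{linear} we write the equation for the low modes and find its fastest growing solution. The two parts of Theorem \ref{main} are proved in Sections \ref{stability} and \ref{instability}. Section \ref{critical}, which is not needed for the theorem, shows that stability also holds at the threshold itself. No result of \cite{HK} is assumed.

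\section{The mathematical setting}
\label{setting}

From now on $\|\cdot\|$ is the $L^2(\Omega)$ norm, and $c,C$ are positive constants depending only on $L$ and $T^\pm$. We set
\[
\kappa=\frac{4}{L(T^+-T^-)}.
\]
Thus \eqref{large} means $\kappa<5\pi^2/L^2$, and \eqref{small} means $\kappa>5\pi^2/L^2$.

\subsection{Fourier variables}

An orthonormal basis of Dirichlet eigenfunctions of $-\Delta$, and the corresponding eigenvalues, are given by
\[
g_k=\frac{\sqrt2}{L}\sin\Big(\frac{\pi k_1x_1}{L}\Big)e^{2i\pi k_2x_2/L},\qquad
\nu_k=\frac{\pi^2}{L^2}(k_1^2+4k_2^2),\qquad k\in\mathbb{N}^*\times\mathbb{Z}.
\]
Note that $5\pi^2/L^2$ is the least $\nu_k$ with $k_2\neq0$. Let $\mu$ be either equilibrium, $u=\rho-\mu$ and $u_k=\int u\,\overline{g_k}\,dx\in\mathbb{C}^2$. Since $-\Delta V=u^++u^-$, we have $V_k=(u_k^++u_k^-)/\nu_k$ and
\begin{equation}
\label{field}
\|E\|^2=\sum_k\frac{|u_k^++u_k^-|^2}{\nu_k}\le2\sum_k\frac{|u_k|^2}{\nu_k}\le C\|u\|^2.
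\end{equation}
We call \emph{low modes} the finitely many $k$ with $\nu_k\le\kappa$, and we define
\[
Pu=\sum_{\nu_k\le\kappa}u_kg_k .
\]

\subsection{The Cauchy problem}

The fields $E^\perp-T^\pm e_2$ are divergence free and tangent to the boundary. By a solution we mean a pair $\rho$, bounded on bounded time intervals and weakly continuous in time, such that
\begin{equation}
\label{weak}
\frac{d}{dt}\int\rho^\pm\varphi\,dx=\int\rho^\pm(E^\perp-T^\pm e_2)\cdot\nabla\varphi\,dx
\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
This class contains the classical and the Yudovich solutions considered in \cite{HK}. We only need the following standard facts, whose proof is recalled for completeness.

\begin{prop}
\label{cauchy}
Every bounded initial datum gives rise to a global solution, which is non-negative if the datum is. Every solution is continuous in time with values in $L^2$, and conserves $\int F(\rho^\pm)\,dx$ for all $F\in C^1(\mathbb{R})$.
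\end{prop}

\begin{proof}
On each time interval $[j/n,(j+1)/n]$, transport the densities by the smooth fields obtained by freezing $V$ at time $j/n$ and keeping its modes $|k|\le n$. These approximations keep the bounds of the datum and are uniformly Lipschitz in time with values in $(H^1)'$. By Ascoli's theorem, a subsequence converges in $(H^1)'$, locally uniformly in time. At each time the densities then converge weakly in $L^2$ and the fields strongly, so we can pass to the limit in the time integral of \eqref{weak}.

For the second claim we use the theorem of DiPerna and Lions \cite{DL}: on a flat torus, if $b\in L^1_{loc}([0,\infty);H^1)$ is divergence free, every bounded, weakly continuous solution of $\partial_tf+\operatorname{div}(bf)=0$ is continuous in $L^2$ and conserves $\int F(f)\,dx$. It applies after extending $V\in H^2\cap H^1_0$ oddly and $\rho^\pm$ evenly in $x_1$, with period $2L$.
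\end{proof}

In particular $\rho$ and $E$ are continuous in $L^4$, so \eqref{weak} shows that $\rho$ is $C^1$ in time with values in $(H^1)'$.

\section{The low modes in the ``bad curvature'' region}
\label{linear}

The perturbation $u=\rho-\mu^{bad}$ satisfies
\[
\partial_tu^\pm=T^\pm\partial_{x_2}u^\pm\pm\frac{E_2}{L}-\operatorname{div}(u^\pm E^\perp).
\]
Testing against $\overline{g_k}$ gives $\frac{d}{dt}u_k=A_ku_k+\int u\,(E^\perp\cdot\nabla\overline{g_k})\,dx$, where
\[
A_k=\frac{2i\pi k_2}{L}\begin{pmatrix}T^+-a_k&-a_k\\ a_k&T^-+a_k\end{pmatrix},\qquad a_k=\frac{1}{L\nu_k}.
\]
The integral is at most $\|\nabla g_k\|_{L^\infty}\|E\|\,\|u\|$ in modulus. Let $A$ be the operator on the finite-dimensional range of $P$ which acts as $A_k$ on the mode $k$. It is real, because $A_{(k_1,-k_2)}=\overline{A_k}$. Summing over the low modes and using \eqref{field}, we get
\begin{equation}
\label{ode}
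\Big\|\frac{d}{dt}Pu-APu\Big\|\le C\|u\|^2.
\end{equation}

\begin{lem}
\label{mode}
Assume \eqref{small}. There are $\lambda>0$ and a real solution $U(t)=e^{tA}U_0$, whose two components have zero mean, such that for all $t\ge0$
\begin{equation}
\label{growth}
\|U(t)\|=e^{\lambda t},\qquad \|e^{tA}\|\le Ce^{3\lambda t/2}.
\end{equation}
\end{lem}

\begin{proof}
As in \cite{HK,ZHR}, we compute the eigenvalues of $A_k$. The real matrix in its definition has trace $T^++T^-$ and determinant $T^+T^-+a_k(T^+-T^-)$, so they are
\[
\frac{i\pi k_2}{L}\Big(T^++T^-\pm(T^+-T^-)\sqrt{1-\kappa/\nu_k}\Big).
\]
One of them has positive real part exactly when $k_2\ne0$ and $\nu_k<\kappa$. By \eqref{small}, this is the case for $k=(1,1)$. Among the low modes, choose $k$ and an eigenvalue $z$ of $A_k$ with the largest real part $\lambda>0$. The bound on $e^{tA}$ holds because the dimension is finite. Let $A_kv=zv$ with $|v|=\sqrt2$, and set $U(t)=\operatorname{Re}(e^{zt}vg_k)$. Since $k_2\neq0$, the functions $g_k$ and $\overline{g_k}$ are orthogonal and have zero mean, which gives the claims on $U$.
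\end{proof}

\section{On nonlinear stability}
\label{stability}

The next statement holds for all temperature gradients and for perturbations of any size.

\begin{thm}
\label{energy}
Along every solution, the quantities
\[
\mathcal{E}=\|\rho-\mu^{good}\|^2+\frac\kappa2\|E\|^2,\qquad
\mathcal{F}=\|\rho-\mu^{bad}\|^2-\frac\kappa2\|E\|^2
\]
are constant. Moreover, $u=\rho-\mu^{bad}$ satisfies
\begin{equation}
\label{key}
\|u(t)\|\le C\big(\|u(0)\|+\|Pu(t)\|\big)\qquad\text{for all }t\ge0.
\end{equation}
\end{thm}

We first deduce the stability part of Theorem \ref{main}.

\begin{coro}
\label{stable}
The equilibrium $\mu^{good}$ is stable in $L^2$. Under \eqref{large}, so is $\mu^{bad}$.
\end{coro}

\begin{proof}[Proof of the corollary]
By \eqref{field}, $\|\rho(t)-\mu^{good}\|^2\le\mathcal{E}\le C\|\rho(0)-\mu^{good}\|^2$, which is the first claim.

Under \eqref{large}, every low mode has $k_2=0$. For such a mode, $g=g_k$ is a real sine function of $x_1$, defined on all of $\mathbb{R}$. Choose $F_\pm$ with
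\begin{equation}
\label{casimir}
F_+'(y)=g(L-Ly),\qquad F_-'(y)=g(Ly),\qquad\text{so that}\quad F_\pm'(\mu^{bad,\pm})=g.
\end{equation}
Since $F_\pm''$ is bounded, Taylor's formula gives
\[
\Big|u_k^\pm(t)-\int\big(F_\pm(\rho^\pm(t))-F_\pm(\mu^{bad,\pm})\big)\,dx\Big|\le C\|u(t)\|^2.
\]
The integral does not depend on $t$, and it is at most $C\|u(0)\|$ in modulus because $F'_\pm$ is bounded. This bounds $Pu(t)$, and \eqref{key} becomes
\[
\|u(t)\|\le C_1\big(\|u(0)\|+\|u(t)\|^2\big)
\]
for some $C_1\ge1$. Let $0<\delta<1/(4C_1^2)$ and $\|u(0)\|\le\delta$. The last inequality excludes the value $\|u(t)\|=2C_1\delta$. By continuity, $\|u(t)\|<2C_1\delta$ for all $t\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Let $J=\int\rho^+E_2\,dx$. We have $\int E_2\,dx=0$. Also $\int\Delta V\,\partial_{x_2}V\,dx=0$, since this real number is purely imaginary by Parseval's identity. The Poisson equation thus gives $\int\rho^-E_2\,dx=-J$.

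The norms $\|\rho^\pm\|$ are conserved. Taking the components of the equilibria as test functions in \eqref{weak}, we therefore find
\[
\frac{d}{dt}\|\rho-\mu^{good}\|^2=-\frac{4J}{L},\qquad
\frac{d}{dt}\|\rho-\mu^{bad}\|^2=\frac{4J}{L}.
\]
Taking $V(t)$ as test function and using $E^\perp\cdot\nabla V=0$, we find
\[
\frac\kappa2\frac{d}{dt}\|E\|^2=\kappa\,\big\langle\partial_t(\rho^++\rho^-),V\big\rangle
=\kappa\,(T^+-T^-)J=\frac{4J}{L}.
\]
Hence $\mathcal{E}$ and $\mathcal{F}$ are constant. Finally, $1-\kappa/\nu_k\ge c>0$ outside the low modes, so by \eqref{field}
\[
\|u(0)\|^2\ge\mathcal{F}\ge\sum_k\Big(1-\frac{\kappa}{\nu_k}\Big)|u_k(t)|^2\ge c\|u(t)\|^2-C\|Pu(t)\|^2.\qedhere
\]
\end{proof}

\begin{rque}
These functionals, and the cancellation between the two fluxes, come from \cite[Section 5]{HK}. In the arXiv version the coefficient is $\kappa/4$, a factor $2$ being lost in the derivative of $\|\rho-\mu\|^2$. With the coefficient $\kappa/2$, the form $\mathcal{F}$ is coercive on all of $L^2$ only for $(T^+-T^-)/L>4/\pi^2$, which is the global stability threshold of \cite{ZHR}. Below this value some further conserved quantity has to be used.
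\end{rque}

\section{On nonlinear instability}
\label{instability}

With \eqref{ode} and \eqref{key} at hand, the second part of Theorem \ref{main} follows from the textbook argument for ordinary differential equations.

\begin{thm}
\label{unstable}
Assume \eqref{small}, and let $\lambda$ be as in Lemma \ref{mode}. The second part of Theorem \ref{main} holds with $t_\delta=\lambda^{-1}\log(1/\delta)+c_s$, where $c_s$ does not depend on $\delta$.
\end{thm}

\begin{proof}
Let $\rho=\mu^{bad}+u$ be any solution with $u(0)=\epsilon U_0$, where $\epsilon>0$. By \eqref{ode}, \eqref{growth} and \eqref{key}, Duhamel's formula gives
\[
\|Pu(t)-\epsilon U(t)\|\le C\int_0^te^{3\lambda(t-\tau)/2}\big(\epsilon+\|Pu(\tau)\|\big)^2\,d\tau.
\]
Hence there is $K>0$, independent of $\epsilon$, such that
\begin{equation}
\label{close}
\|Pu(t)-\epsilon U(t)\|\le K\big(\epsilon e^{\lambda t}\big)^2
\end{equation}
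as long as $\|Pu(\tau)\|\le2\epsilon e^{\lambda\tau}$ on $[0,t]$. Set $\theta=1/(2K)$, assume $\epsilon<\theta/4$, and define $t_*$ by $\epsilon e^{\lambda t_*}=\theta$. For $t\le t_*$, inequality \eqref{close} implies
\[
\tfrac12\,\epsilon e^{\lambda t}\le\|Pu(t)\|\le\tfrac32\,\epsilon e^{\lambda t}.
\]
By continuity, these bounds hold on all of $[0,t_*]$. In particular $\|u(t_*)\|\ge\theta/2$. As in \cite{HK}, the conservation of $\mathcal{F}$ transfers this to the electric field:
\[
\frac\kappa2\|E(t_*)\|^2=\|u(t_*)\|^2-\mathcal{F}\ge\frac{\theta^2}{4}-\epsilon^2\ge\frac{\theta^2}{8}.
\]

It remains to choose $\epsilon$. The trigonometric polynomial $U_0$ vanishes on $x_1=0,L$, so $|U_0^\pm|\le M\mu^{bad,\pm}$ for some $M\ge1$. Take
\[
\delta_0=\frac\theta4,\qquad \eta_0=\frac{\theta}{2\sqrt\kappa},\qquad
\epsilon=\frac{\delta}{M+\|U_0\|_{H^s}},\qquad t_\delta=t_*=\frac1\lambda\log\frac\theta\epsilon,
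\]
where we may assume $K\ge1$, so that $\delta_0<1$. Then $\rho(0)$ is smooth and non-negative, has the same masses as $\mu^{bad}$, and satisfies $\|\rho(0)-\mu^{bad}\|_{H^s}\le\delta$. The constants $\delta_0$ and $\eta_0$ do not depend on $s$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{On the critical gradient}
\label{critical}

At the threshold, one more term in the expansion of the Casimirs decides the question.

\begin{prop}
If $(T^+-T^-)/L=4/(5\pi^2)$, then $\mu^{bad}$ is stable in $L^2$. More precisely, $u=\rho-\mu^{bad}$ satisfies $\sup_{t\ge0}\|u(t)\|\le C\|u(0)\|^{1/2}$ when $\|u(0)\|$ is small enough.
\end{prop}

\begin{proof}
The low modes are now $(1,0)$, $(2,0)$ and $(1,\pm1)$, with $\nu_{(1,\pm1)}=\kappa$. Write $u^\pm=\psi+r^\pm$, where
\[
\psi=\alpha(t)\sin(\pi x_1/L)\cos\big(2\pi x_2/L-\beta(t)\big),\qquad\alpha\ge0,
\]
is the projection of $(u^++u^-)/2$ on the modes $(1,\pm1)$. The function $\psi$ contributes $2\|\psi\|^2$ to each of the two terms of $\mathcal{F}$, so that
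\begin{equation}
\label{rest}
\|u(0)\|^2\ge\mathcal{F}=\|r\|^2-\frac\kappa2\sum_{k\ne(1,\pm1)}\frac{|r_k^++r_k^-|^2}{\nu_k}
\ge c\|r\|^2-C\sum_{j=1,2}\big|r^+_{(j,0)}+r^-_{(j,0)}\big|^2.
\end{equation}
Let $g=g_{(j,0)}$ with $j=1,2$, and take $F_\pm$ as in \eqref{casimir}. Then $F_\pm''(\mu^{bad,\pm})=\mp Lg'$, and pointwise
\[
F_\pm(\rho^\pm)-F_\pm(\mu^{bad,\pm})=g\,(\psi+r^\pm)\mp\frac L2g'\psi^2+O\big(\alpha^3+\alpha|r|+|r|^2\big).
\]
The integral of the left-hand side is conserved, and $\int g\psi\,dx=0$. Therefore
\begin{equation}
\label{second}
\Big|r^\pm_{(j,0)}\mp\frac L2\int g'\psi^2\,dx\Big|\le CR,\qquad R=\|u(0)\|+\alpha^3+\alpha\|r\|+\|r\|^2.
\end{equation}
Adding the two signs cancels the integrals, and \eqref{rest} gives $\|r\|\le CR$. For $j=2$ we have $\int g'\psi^2\,dx=-\frac{\sqrt2\,\pi}{4}\alpha^2$, so \eqref{second} now gives $\alpha^2\le CR$. The continuous function $m=\alpha^2+\|r\|$ thus satisfies
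\[
m\le C\big(\|u(0)\|+m^{3/2}+m^2\big).
\]
If $\|u(0)\|$ is small, then so is $m(0)$, and by continuity $m(t)\le2C\|u(0)\|$ for all $t$. Since $\|u\|\le C(m^{1/2}+m)$, the claim follows.
\end{proof}

\section{Conclusion}

For system \eqref{model}, the equilibrium $\mu^{good}$ is always stable in $L^2$, and $\mu^{bad}$ is stable if and only if $(T^+-T^-)/L\ge4/(5\pi^2)$. The regime interpreted in \cite{HK} as the H-mode thus begins exactly where the growing modes disappear.

The argument relies on the profiles being affine. This makes the conserved functional exactly quadratic and gives the linearized operator constant coefficients, so that one finite set of Fourier modes serves for both. Other profiles would require additional arguments.

\end{document}
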